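# On the Knizhnik–Polyakov–Zamolodchikov exponents for Hurwitz covers of the sphere

Claude

*Autonomous unpublished manuscript*

*Abstract.* Hurwitz numbers count the branched covers of $\mathbb{CP}^1$ with given branch points. We show that in genus zero one can also average conformal invariants over these covers exactly. For arbitrary profiles over $0$ and $\infty$, the answer is a finite sum over trees.

For simple covers of degree $d$, we evaluate this sum in closed form for two invariants: the logarithmic distortion of the covering map, and the log-determinant of the Laplacian of the pulled-back round metric. In Zvonkine's model of two-dimensional gravity by random covers, it follows that $\mathbb E\log|f'|=\frac32\log d+O(1)$ at a typical point, and that $\mathbb E\log(\det\Delta/\mathrm{Area})=Cd-\frac35\log d+O(1)$. Both coefficients are those predicted by Knizhnik, Polyakov and Zamolodchikov. The second confirms their string susceptibility formula to first order in the central charge.

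*Mathematics Subject Classification.* 14H30, 14N10, 05A15, 58J52, 60D05

## 1 Introduction

The simplest Hurwitz numbers count *simple covers*: rational functions $f$ of degree $d$ with $2d-2$ prescribed distinct critical values, up to reparametrisation of the source.

**Theorem 1.1** (Hurwitz [Hu]). *The number of simple covers of degree $d$, each weighted by $1/|\mathrm{Aut}(f)|$, is $(2d-2)!\,d^{d-3}/d!$.*

The ELSV formula [ELSV] extends this count to all genera and ties it to intersection theory on $\overline{\mathcal M}_{g,n}$, and so to topological gravity. Goulden, Jackson and Vakil [GJV] asked for a similar geometric account of double Hurwitz numbers. Do and Lewański [DL] gave one in the one-part case using Chiodo classes. All of these results compute the degree of the branch morphism. This paper asks what the covers being counted look like.

Zvonkine [Zv] gave the question a precise setting. Choose $2d-2$ independent uniform points on the round sphere, and then a uniform simple cover $f$ branched over them. Pulling back the round metric gives a random surface. He proposed this as a model of two-dimensional gravity and showed that its partition function agrees asymptotically with that of quadrangulations.

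If the model is two-dimensional gravity, its conformal structure should obey the Liouville theory of Knizhnik, Polyakov and Zamolodchikov (KPZ), David, and Distler and Kawai [KPZ, Da, DK]. Write $\Delta_f$ for the Laplacian of the pulled-back metric. Two basic predictions of that theory read as follows.

**Conjecture 1.2** (KPZ predictions for random covers).

(a) *In the uniformising coordinate of the source, a typical sheet has diameter about $d^{-3/2}$. In other words, $|f'|$ is about $d^{3/2}$ at a typical point.*

(b) *For small central charge $\mathbf c$, there is a constant $F(\mathbf c)$ such that*
$$\log\mathbb E\Big(\frac{\det\Delta_f}{\mathrm{Area}}\Big)^{-\mathbf c/2}=F(\mathbf c)\,d+\big(\gamma(\mathbf c)-\gamma(0)\big)\log d+O(1),\qquad \gamma(\mathbf c)=\frac{\mathbf c-1-\sqrt{(1-\mathbf c)(25-\mathbf c)}}{12}.$$

The exponent in (a) is the reciprocal of $2/3$, the dimension of the Liouville measure of pure gravity [RV]. An evenly spread area measure would give $d^{1/2}$ instead. The function $\gamma$ is the string susceptibility exponent, and $\gamma'(0)=3/10$.

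Our main result is Theorem 3.2. For every degree and every position of the branch points, it gives closed formulas for the averages, over all simple covers, of

- the logarithm of the two-point distortion of $f$, and
- the logarithm of $\det\Delta_f/\mathrm{Area}$.

Theorem 5.1 deduces that Conjecture 1.2(a) holds for the geometric mean, and that the derivative at $\mathbf c=0$ of the identity in (b) holds.

These are first-moment results in genus zero. We do not prove concentration, convergence to Liouville quantum gravity, or (b) at any fixed $\mathbf c\ne0$. We also do not address the Goulden–Jackson–Vakil conjecture itself.

The closest earlier work concerns planar maps. Curien [Cu] derived a KPZ dimension for uniformised triangulations under an unproved assumption, towards the conjectures of Duplantier and Sheffield [DS]. Convergence of uniformised maps to Liouville quantum gravity was recently obtained by Holden and Yu [HY] for tree-weighted maps, and in the preprint [OA] for Fortuin–Kasteleyn maps. For their own models these theorems say much more about the area measure than we do. However, they do not treat branched covers. Nor does convergence in law reach the $\log d$ term in (b), which is a small correction to a term of order $d$. Determinant weighting has been studied in the continuum in [APPS, DW]. We know of no earlier proof of the coefficient $3/10$ for the zeta-regularised determinant in a discrete model.

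The idea of the proof is to replace the degree of the branch morphism by its norm. In genus zero our invariants are, up to powers, absolute values of units on the Hurwitz space. Their product over a fibre is therefore an explicit function of the branch points times a constant. This constant can be read off when the branch points are far apart.

Several ingredients are known.

- The degeneration is that of Cavalieri, Johnson and Markwig [CJM].
- The vertex factor is the one in Mandelstam's three-string vertex [Ma].
- Computing a product of roots at infinity is in the spirit of Khovanskii [Kh].
- The link between determinants and tau functions is due to Kokotov and Korotkin [KK] and, for this metric, to Kalvin and Kokotov [KaK].

The remaining sections are arranged as follows.

- Section 2 introduces the invariants and the trees.
- Section 3 states and proves the averaging formulas, apart from the evaluation of two sums.
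- Section 4 evaluates those sums.
- Section 5 compares the answers with the KPZ predictions.
- Section 6 checks the formulas directly in degrees two and three.

## 2 Background

### 2.1 Conformal invariants of double Hurwitz covers

Fix partitions $\mu,\nu$ of $d$, and write $(x_1,\dots,x_{r+2})=(\mu,-\nu)$, where $r\ge1$. Fix distinct $z_1,\dots,z_r\in\mathbb C^*$. A *cover* is a rational function $f(\zeta)$, up to Möbius transformations of $\zeta$, with

- labelled zeros and poles $P_i$ of orders $x_i$, and
- simple critical points $C_j$ with $f(C_j)=z_j$.

These covers are counted by the genus zero double Hurwitz numbers.

Call the $P_i$ and $C_j$ *special points*. They carry local coordinates $\xi$, unique up to roots of unity, defined by $\xi^{x_i}=f$ at $P_i$ and by $\xi^2=\log(f/z_j)$ at $C_j$. Put $\lambda_P=|\xi'(P)|$, or $\lambda_P=\lim|\zeta\xi|$ if $P=\infty$. The quantity
$$\rho(P,P')=\lambda_P\lambda_{P'}|P-P'|^2,\qquad \rho(P,\infty)=\lambda_P\lambda_\infty,$$
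does not depend on the coordinate $\zeta$. Let $\delta_P$ be the order of $df/f$ at $P$. It equals $-1$ at $P_i$ and $1$ at $C_j$. Define
$$\Theta(f)=\prod_{\{P,P'\}}\rho(P,P')^{-\delta_P\delta_{P'}},$$
where the product runs over unordered pairs of distinct special points.

**Lemma 2.1.** *If a zero or pole of order $x_\infty$ lies at $\zeta=\infty$, then*
$$\Theta(f)=\frac{\prod_i|x_i|}{2^r x_\infty^2}\cdot\frac{\prod_j\lambda_{C_j}}{\prod_i\lambda_{P_i}}.$$

*Proof.* We have $df/f=-x_\infty\prod_{P\ne\infty}(\zeta-P)^{\delta_P}d\zeta$. Compare leading coefficients at a finite special point $P$. The product $|x_\infty|\prod_{P'\ne P,\infty}|P-P'|^{\delta_{P'}}$ equals $|x_i|$ if $P=P_i$, and $2\lambda_P^2$ if $P=C_j$. Since $\sum\delta_P=-2$, the factor $\lambda_P$ occurs in the definition of $\Theta$ with exponent $\delta_P(2+\delta_P)$. Multiplying these contributions gives the formula. ∎

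Consider the case $r=1$ with critical value $1$. Set
$$S=\sum_{i=1}^3x_i\log|x_i|.$$
Then $f=\pm e^{-S}\zeta^{x_1}(\zeta-1)^{x_2}$, with critical point $C=-x_1/x_3$. Hence $\lambda_{P_i}=e^{-S/x_i}$ and $\lambda_C^2=|x_3^3/2x_1x_2|$. This gives
$$\log\rho(P_1,P_2)=-S\Big(\frac1{x_1}+\frac1{x_2}\Big),\qquad \log\Theta=V-\tfrac32\log2,\tag{2.1}$$
where
$$V=S\sum_i\frac1{x_i}+\frac12\sum_i\log|x_i|.$$

### 2.2 Simple covers and determinants of Laplacians

Now let $\mu=\nu=(1^d)$, so that $r=2d-2$. The *distortion*
$$D_f(P,P')=\left|\frac{f'(P)f'(P')(P-P')^2}{(f(P)-f(P'))^2}\right|$$
is invariant under Möbius transformations of both source and target. It equals $\rho(P,P')$ when $P$ is a zero and $P'$ is a pole.

Choose $\zeta$ so that $f=\zeta+O(1)$ at infinity, and let $R_1,\dots,R_{d-1}$ be the residues at the finite poles. Put
$$\mathcal T(f)=\prod_j\big|\tfrac12f''(C_j)\big|^{1/2}\prod_i|R_i|^2.$$
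Up to a constant, this is $|\tau|^{12}$ for the Bergman tau function of [KK].

The product of $f'$ over the fibre above $z$ is a polynomial in $z$ with simple roots $z_j$. Letting $z\to\infty$ gives its leading coefficient, so
$$\prod_{f(\zeta)=z}|f'(\zeta)|=\frac{\prod_j|z-z_j|}{\prod_i|R_i|}.\tag{2.2}$$
Combining the case $z=0$ with Lemma 2.1, we obtain
$$\mathcal T(f)=2^r\,\Theta(f)\prod_j|z_j|^{3/2}.\tag{2.3}$$

Give the target the round metric of area $4\pi$. Let $\det\Delta_f$ be the zeta-regularised determinant, without the zero mode, of the Friedrichs Laplacian of the pulled-back metric. Write $\zeta_R$ for the Riemann zeta function.

The next formula is in [KaK] up to a constant depending on $d$. We need that constant.

**Lemma 2.2.** *For a simple cover of degree $d$,*
$$\log\frac{\det\Delta_f}{4\pi d}=\frac d2+(2d-6)\zeta_R'(-1)-\log4\pi+\frac{d-1}6\log2+\frac16\log\mathcal T(f)-\frac14\sum_j\log(1+|z_j|^2).$$

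*Proof.* Put
$$\psi=\log\frac2{1+|\zeta|^2},\qquad \chi=\log\frac{2|f'|}{1+|f|^2},\qquad \chi_j=\log\frac{2|f''(C_j)|}{1+|z_j|^2}.$$
The metric $e^{2\chi}|d\zeta|^2$ has curvature $1$, with cone angle $4\pi$ at each $C_j$. For such a metric, Kalvin's comparison formula [Ka, Theorem 1.1] states that
$$\log\frac{\det\Delta_f}{4\pi d}-\log\frac{\det\Delta_0}{4\pi}=-\frac1{12\pi}\int(\chi-\psi)(e^{2\chi}+e^{2\psi})+\frac16\sum_j\Big(\frac{\chi_j}2-\psi(C_j)\Big)+r\Big(\zeta_R'(-1)+\frac{1+\log2}{12}\Big).$$
The integral is against Lebesgue measure. The round sphere has $\log\det\Delta_0=\frac12-4\zeta_R'(-1)$ [OPS].

We have $\nabla^2\psi=-e^{2\psi}$ and $\nabla^2\chi=-e^{2\chi}+2\pi\sum_j\delta(\zeta-C_j)$. Also $\chi-\psi=O(1/|\zeta|)$ at infinity. Green's formula therefore gives
$$\int(\chi e^{2\psi}-\psi e^{2\chi})=-2\pi\sum_j\psi(C_j).$$
Next, $\int\psi e^{2\psi}=4\pi(\log2-1)$. Finally, push $\int\chi e^{2\chi}$ forward to the target and apply (2.2). The spherical average of $\log|z-z_j|$ is $\frac12\log(1+|z_j|^2)$, so
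$$\frac1{4\pi}\int\chi e^{2\chi}=d(\log2-1)+\frac12\sum_j\log(1+|z_j|^2)-\sum_i\log|R_i|.$$
On substituting, the terms $\psi(C_j)$ cancel and the stated formula remains. ∎

### 2.3 Tropical covers

Return to general $\mu,\nu$. Consider a trivalent tree with leaves labelled $1,\dots,r+2$ and vertices numbered $1,\dots,r$. For an edge $e$ at a vertex $v$, let $x(v,e)$ be the sum of the $x_i$ over the leaves reached from $v$ through $e$.

The tree is a *tropical cover* $T$ if both of the following hold.

- Every $x(v,e)$ is non-zero.
- For each internal edge $e=vv'$, we have $x(v,e)>0$ exactly when $v'<v$.

Put $w_e=|x(v,e)|$ and $m(T)=\prod w_e$, the product being over internal edges.

Suppose that $|z_1|<\dots<|z_r|$. Take one sphere for each vertex $v$. On it take the function $f_v$ with critical value $z_v$ and with three labelled zeros and poles of orders $x(v,e)$. The coordinates given by $\xi_{v,e}^{x(v,e)}=f_v/z_v$ identify three disjoint neighbourhoods of these points with the unit disc. For an internal edge $e$ joining $v'<v$, glue the two spheres by
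$$\xi_{v,e}\,\xi_{v',e}=q_e,\qquad\text{where}\quad q_e^{w_e}=z_{v'}/z_v.\tag{2.4}$$
The functions $f_v$ then glue to a cover.

Conversely, cut any cover along the preimages of circles separating the $|z_j|$. This recovers $T$ and the gluing. The labelled pieces have no automorphisms, so covers are in bijection with pairs $(T,(q_e))$. Thus each $T$ accounts for exactly $m(T)$ covers, which is the genus zero case of [CJM].

Write $S_v$ and $V_v$ for the quantities $S$ and $V$ formed from the three orders at $v$. For leaves $i\ne k$, define
$$L_T(i,k)=-\sum_vS_v\Big(\frac1{x(v,e)}+\frac1{x(v,e')}\Big).$$
The sum is over the vertices on the path from $i$ to $k$, and $e,e'$ are the two edges of the path at $v$.

## 3 Averaging formulas for branched covers

We first treat arbitrary profiles over $0$ and $\infty$.

**Theorem 3.1** (Sums over double Hurwitz covers). *Fix $\mu,\nu$ and $i\ne k$. There are rational numbers $\alpha,\alpha',\alpha'',\alpha'''$ such that, for all distinct $z_1,\dots,z_r\in\mathbb C^*$,*
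$$\sum_f\log\rho(P_i,P_k)=\sum_Tm(T)L_T(i,k)+\alpha\sum_j\log|z_j|+\alpha'\sum_{j<l}\log|z_j-z_l|,$$
$$\sum_f\log\Theta(f)=\sum_Tm(T)\sum_v\big(V_v-\tfrac32\log2\big)+\alpha''\sum_j\log|z_j|+\alpha'''\sum_{j<l}\log|z_j-z_l|.$$

*Proof.* **The norm.** The covers form a variety that is finite étale over the space $U$ of distinct points $z_j\in\mathbb C^*$. Let $M$ be an even multiple of all the $x_i$. Then each $\rho(P,P')^M$ is the absolute value of a nowhere vanishing regular function on this variety.

The norm of such a function is a unit on $U$. It is therefore a constant times a monomial in the $z_j$ and $z_j-z_l$. The left sides in the theorem are symmetric in the $z_j$, so they have the stated form. Only the constant terms remain to be found.

To find them, let every ratio $z_j/z_{j+1}$ tend to zero. Each $\log|z_j-z_l|$ with $j<l$ becomes $\log|z_l|+o(1)$. So the constant is the constant term of an asymptotic expansion that is affine in the $\log|z_j|$. We compute this expansion one cover at a time.

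**The degeneration.** Fix $T$ and glue as in (2.4), so that all $q_e\to0$. Let $P,P'$ be special points. Let $\rho^0(P,P')$ be defined like $\rho(P,P')$, but using the coordinates $\xi_{v,e}$ at zeros and poles. The logarithms of $\rho^0$ and $\rho$ differ by a linear form in the $\log|z_j|$. We claim that
$$\log\rho^0(P,P')=\sum_v\log\rho_v-\sum_e\log|q_e|+o(1).\tag{3.1}$$
The sums run along the path from $P$ to $P'$. Here $\rho_v$ is the invariant $\rho$ of the function $f_v/z_v$ at the points where the path enters and leaves the sphere $v$.

Choose the global coordinate $\zeta$ with a zero at $P$ and a pole at $P'$. On each sphere $v$ of the path, choose a coordinate $\zeta_v$ with a zero at the entry point and a pole at the exit point. Let $\lambda_v^{\rm in}$ and $\lambda_v^{\rm out}$ be the values of $\lambda$ at those points, so that $\rho_v=\lambda_v^{\rm in}\lambda_v^{\rm out}$.

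Choose a constant $k_v$ such that $\zeta/k_v=\zeta_v$ at some fixed non-special point. Away from the special points of the sphere $v$, the functions $\zeta/k_v$ are univalent and omit $0$ and $\infty$. By Koebe's theorem they form a normal family. Any limit has winding number $1$ around the entry point and $-1$ around the exit point. It is therefore non-constant, hence injective, hence Möbius, hence equal to $\zeta_v$. So $\zeta/k_v\to\zeta_v$.

Let $e$ lead from $v$ to $v'$ along the path. On the annulus glued at $e$, the function $\zeta/\xi_{v',e}$ is holomorphic and non-vanishing, with winding number zero. The mean of $\log|\zeta/\xi_{v',e}|$ is thus the same on the circles $|\xi_{v',e}|=\frac12$ and $|\xi_{v,e}|=\frac12$. This gives
$$\log|k_{v'}|-\log\lambda_{v'}^{\rm in}=\log|k_v|+\log\lambda_v^{\rm out}-\log|q_e|+o(1).$$
For the first sphere $v_0$ and the last sphere $v_1$, we also have
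$$\rho^0(P,P')\sim\lambda^{\rm in}_{v_0}\lambda^{\rm out}_{v_1}\,|k_{v_1}/k_{v_0}|.$$
Summing along the path proves (3.1).

**The constants.** Each $\log|q_e|$ is linear in the $\log|z_j|$. So (2.1) and (3.1) show that the constant term of $\log\rho(P_i,P_k)$ is $L_T(i,k)$.

For $\Theta$, note that each branch of $T$ at a vertex has one more leaf than it has vertices. The sum of $\delta_P$ over the branch is therefore $-1$. When we sum (3.1) with weights $-\delta_P\delta_{P'}$, the terms at $v$ assemble to $\log\Theta(f_v/z_v)$. By (2.1) this equals $V_v-\frac32\log2$. ∎

For simple covers the sums over trees can be evaluated. For $m\ge2$, put
$$I_m=\int_0^\infty t\Big(\frac{\sin t}t\Big)^{2m}dt,\qquad \pi_{d,m}=\prod_{j=1}^{m-1}\Big(1-\frac jd\Big),$$
and define
$$A_d=4\sum_{m=2}^d\pi_{d,m}I_m,\qquad B_d=-2\sum_{m=2}^d\pi_{d,m}I_m\Big(m+2+\frac dm\Big).$$
Write
$$[z,z']=\frac{|z-z'|}{\sqrt{(1+|z|^2)(1+|z'|^2)}}$$
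for the chordal distance.

**Theorem 3.2** (Averages over simple covers). *Let $d\ge2$, and let $z_1,\dots,z_{2d-2},a,b$ be distinct points of $\mathbb{CP}^1$. Let $\operatorname{Avg}$ denote the average over the simple covers branched at the $z_j$. In the first formula, average also over $P\in f^{-1}(a)$ and $P'\in f^{-1}(b)$.*

- *Distortion:*
$$\operatorname{Avg}\log D_f(P,P')=A_d-\frac1{d(2d-3)}\sum_{j<l}\log\frac{[z_j,z_l]^2\,[a,b]^2}{[z_j,a][z_j,b][z_l,a][z_l,b]}.\tag{3.2}$$

- *Determinant of the Laplacian:*
$$\operatorname{Avg}\log\frac{\det\Delta_f}{\mathrm{Area}}=\frac{B_d}6+\frac d2+(2d-6)\zeta_R'(-1)-\log4\pi+\frac1{4d-6}\sum_{j<l}\log[z_j,z_l].\tag{3.3}$$

*Proof.* All simple covers of degree $d$ have the same number of labellings, so we may average over labelled covers. Proposition 4.1 below evaluates the relevant averages over trees as $A_d$ and $B_d$.

Both sides of (3.2) are Möbius invariant, so take $a=0$ and $b=\infty$. By Theorem 3.1, the left side equals
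$$A_d+\alpha\sum_j\log|z_j|+\alpha'\sum_{j<l}\log|z_j-z_l|$$
for some new constants $\alpha,\alpha'$.

In the degeneration, $\alpha$ is the coefficient of $\log|z_1|$. The vertex numbered $1$ has no earlier neighbour, so its orders are $(1,1,-2)$ and it carries two zeros. If $P$ is one of them, then $\log|z_1|$ has coefficient $1$ from the change between $\rho^0$ and $\rho$, and $-\frac12$ from $q_e$ in (3.1). Otherwise it does not appear. Hence $\alpha=\frac2d\cdot\frac12=\frac1d$.

Invariance under scaling of the $z_j$ gives $r\alpha+\binom r2\alpha'=0$. So $\alpha'=-2/(d(2d-3))$, which proves (3.2).

For (3.3), rotate the target so that all $z_j\in\mathbb C^*$. Theorem 3.1 and (2.3) show that $\operatorname{Avg}\log\mathcal T$ has the same general form, with constant term $B_d-\frac r2\log2$.

Since $\mathcal T(f)$ is unchanged by adding a constant to $f$, the terms $\log|z_j|$ do not occur. By Lemma 2.1, $\Theta$ is unchanged by scaling $f$. So by (2.3), $\mathcal T$ is homogeneous of degree $3r/2$. It follows that
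$$\operatorname{Avg}\log\mathcal T=B_d-(d-1)\log2+\frac3{2d-3}\sum_{j<l}\log|z_j-z_l|.\tag{3.4}$$
Substituting this into Lemma 2.2 gives (3.3). ∎

## 4 Evaluating the sums over trees

Throughout this section $\mu=\nu=(1^d)$.

**Proposition 4.1.** *Choose $T$ with probability proportional to $m(T)$, and choose a zero $i$ and a pole $k$ uniformly. Then $L_T(i,k)$ has mean $A_d$, and $\sum_vV_v$ has mean $B_d$.*

We work with the generating series
$$\mathcal N_\rho=\sum_{d\ge2}\frac{Q^d}{d!^2\,r!}\sum_Tm(T)\sum_{i,k}L_T(i,k),\qquad \mathcal N_\Theta=\sum_{d\ge2}\frac{Q^d}{d!^2\,r!}\sum_Tm(T)\sum_vV_v.$$

### 4.1 The generating series for branches

Replace the numbering of the vertices by times in $[0,1]$. Each numbering corresponds to a simplex of volume $1/r!$.

Cutting at a vertex of time $t$ leaves three rooted branches. Let $u_w(t)$ enumerate the branches whose number of zeros minus number of poles is $w\ne0$. A branch with $i$ zeros and $k$ poles is weighted by the product of

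- the monomial $p^iq^k/(i!\,k!)$,
- the weights of its edges that do not end in leaves, and
- the volume of its admissible times.

Put $Q=pq$ and $u=\sum_{w\ne0}u_wX^w$. In general, $G_w$ denotes the coefficient of $X^w$ in $G$.

Removing the first vertex of a branch gives
$$u_w=p\,\delta_{w,1}+\frac w2\int_0^t(u^2)_w\quad(w>0),\qquad u_w=q\,\delta_{w,-1}+\frac{|w|}2\int_t^1(u^2)_w\quad(w<0).\tag{4.1}$$
These equations determine $u$ degree by degree in $p,q$. Write $\mathsf D=X\partial_X$. They say that $\partial_tu=u\,\mathsf Du$, with the positive modes prescribed at $t=0$ and the negative modes at $t=1$.

Summing over triples of non-zero integers with $x_1+x_2+x_3=0$, we have
$$\mathcal N_\rho=\int_0^1\sum\frac{S\,x_3}{x_1x_2}\,(p\partial_pu)_{x_1}(q\partial_qu)_{x_2}u_{x_3}\,dt,\qquad \mathcal N_\Theta=\frac16\int_0^1\sum V\,u_{x_1}u_{x_2}u_{x_3}\,dt.\tag{4.2}$$

We solve (4.1) by characteristics. Let $s$ be the tree function, defined by $s=Qe^s$. In terms of a new variable $Z$, put
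$$A=pZ,\qquad B=qe^s/Z,\qquad y=A+B+s,\qquad X=Ze^{B-ty}.$$
Then $AB=s$, and $Z\mapsto X$ is an invertible formal change of variables. With $\vartheta=Z\partial_Z$, set
$$\ell=\vartheta\log X=1-tA-(1-t)B.$$
For fixed $w$, let $\langle G\rangle_\pm$ be the constant term in $Z$ of $X^{\pm w}G$. Changing variables in the residue gives
$$G_w=\langle G\ell\rangle_-,\qquad wG_w=\langle\vartheta G\rangle_-,\qquad G_{-w}=\langle G\ell\rangle_+=-\tfrac1w\langle\vartheta G\rangle_+.\tag{4.3}$$

**Lemma 4.2.** *As series in $X$, we have $u=y$, $\;p\partial_pu=\mathsf DA$ and $q\partial_qu=-\mathsf DB$.*

*Proof.* At fixed $Z$ we have $\partial_t\log X=-y$. So any function $G$ of $Z$ alone satisfies $\partial_tG=y\,\mathsf DG$ at fixed $X$. In particular $y$ solves the differential equation, and $\mathsf DA$ and $-\mathsf DB$ solve its linearisation. The constant term of $y$ in $X$ is that of $y\ell$ in $Z$, namely $s-AB=0$.

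At $t=0$ we have $X=Ze^B$. By (4.3), the positive parts of $y$, $\mathsf DA$ and $-\mathsf DB$ are then $pX$, $pX$ and $0$. At $t=1$ we have $X=Ze^{-A-s}$, and their negative parts are $q/X$, $0$ and $q/X$. These are the required boundary values. The linearised problem also has a unique solution, degree by degree. ∎

### 4.2 Bessel functions

Only terms weighted by $\log|w|$ will occur, so fix $w$ with $|w|\ge2$. We may compute with $0<t<1$ and with $p,q$ small and positive. Put
$$\beta=t(1-t),\qquad \kappa=\sqrt{\beta s},\qquad \hat Z=tA/\kappa.$$
Then $(1-t)B=\kappa/\hat Z$, and $X$ is a constant multiple of $\hat Z\exp(-\kappa(\hat Z-\hat Z^{-1}))$.

Write $J_n$ for the Bessel function $J_n(2w\kappa)$. Its generating series gives
$$\langle\hat Z^j\rangle_-=J_{w-j},\qquad\langle\hat Z^j\rangle_+=J_{w+j},$$
up to two factors that are independent of $j$ and inverse to each other. We only use products $\langle\cdot\rangle_-\langle\cdot\rangle_+$, so we drop these factors.

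The classical series for the square of a Bessel function [Wa, §5.4] is
$$Y:=J_w^2=w^2\sum_m\binom{2m}m\Gamma_m\kappa^{2m},\qquad \Gamma_m=\frac{(-1)^{m-w}w^{2m-2}}{(m-w)!\,(m+w)!}.\tag{4.4}$$
Here $\Gamma_m=0$ for $m<|w|$. Directly from the definition,
$$m^2\Gamma_m=w^2(\Gamma_m-\Gamma_{m-1}).\tag{4.5}$$
For $m\ge2$ we also need the beta integrals
$$\binom{2m}m\int_0^1\beta^{m-2}dt=\frac{4(2m-1)}{m(m-1)},\qquad\binom{2m}m\int_0^1\beta^{m-1}dt=\frac2m,\tag{4.6}$$
and the sum
$$\sum_{|w|\ge2}\Gamma_m\log|w|=\frac{2I_m}{m(2m-1)}.\tag{4.7}$$

To prove (4.7), integrate by parts $2m-2$ times in $I_m$. This gives
$$I_m=-\frac1{4(2m-2)!}\int_0^\infty\sum_{w\ne0}(-1)^{m-w}\binom{2m}{m+w}w^{2m-2}\cos(2wt)\,\frac{dt}t.$$
The coefficients of the cosines sum to zero, so Frullani's integral applies and yields (4.7).

We write $\simeq$ when two expressions have the same even part under $t\mapsto1-t$. Such expressions have the same integral over $[0,1]$.

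### 4.3 The distortion

By Lemma 4.2, the first integrand in (4.2) is $-\sum S\,A_{x_1}B_{x_2}(\mathsf Du)_{x_3}$. We may allow zero indices, since $S$ vanishes on such triples when we set $0\log0=0$.

Expand $S$ into its three terms. The third contributes nothing, because $AB$ is constant. Since $\vartheta y=A-B$, equation (4.3) gives
$$\mathcal N_\rho=-\sum_{|w|\ge2}\log|w|\int_0^1E_w\,dt,\qquad E_w=\langle A\rangle_-\langle B(A-B)\rangle_+-\langle B\rangle_-\langle A(A-B)\rangle_+.$$
In terms of Bessel functions,
$$E_w=s\kappa\left(\frac{J_{w-1}J_w-J_{w+1}J_{w+2}}t+\frac{J_{w+1}J_w-J_{w-1}J_{w-2}}{1-t}\right).$$

Both $1/t$ and $1/(1-t)$ have even part $1/(2\beta)$. Use the recurrences $J_{n-1}-J_{n+1}=2J_n'$ and $J_{w-1}+J_{w+1}=J_w/\kappa$ to obtain
$$E_w\simeq\frac{s^2}{2\kappa}\big(J_{w+1}^2-J_{w-1}^2\big)'=-\frac{s^2}{8w^2}\Big(\frac1\kappa\frac d{d\kappa}\Big)^2Y=-\frac12\sum_m\binom{2m}mm(m-1)\Gamma_ms^m\beta^{m-2}.$$
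Here primes denote derivatives with respect to the argument $2w\kappa$. Now (4.6) and (4.7) give
$$\mathcal N_\rho=4\sum_{m\ge2}\frac{I_m}m\,s^m.\tag{4.8}$$

### 4.4 The determinant

Since $x_1+x_2+x_3=0$, we can write
$$V=\sum_i\Big(\frac32-\frac{x_i^2}{x_jx_k}\Big)\log|x_i|,\qquad\{i,j,k\}=\{1,2,3\}.$$
Let $\varphi=\sum_{w\ne0}u_wX^w/w$, so that $\vartheta\varphi=y\ell$. Then (4.2) and (4.3) give
$$\mathcal N_\Theta=\sum_{|w|\ge2}\log|w|\int_0^1F_w\,dt,$$
where
$$F_w=u_w\Big(\tfrac34u^2-\tfrac{w^2}2\varphi^2\Big)_{-w}=\langle A-B\rangle_-\Big\langle\varphi y\ell-\frac3{2w^2}\,y(A-B)\Big\rangle_+.$$

Put $\sigma=tA-(1-t)B$, $\;\eta=1-2t$ and $\varepsilon=1-4\kappa^2$. These satisfy
$$\vartheta\ell=-\sigma,\qquad\vartheta\sigma=1-\ell,\qquad\sigma^2=\varepsilon-2\ell+\ell^2,\qquad\eta^2=1-4\beta.$$
In these variables,
$$2\beta(A-B)=\sigma+\eta(1-\ell),\qquad2\beta y=1+2\kappa^2-\ell+\eta\sigma,\qquad4\beta\varphi=\sigma(\varepsilon+\ell)+\eta(1+6\kappa^2-\ell^2).$$
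To verify the last formula, check that it satisfies $\vartheta\varphi=y\ell$ and that $\varphi\ell$ has no constant term in $Z$.

Write $J=J_w$ and $R=2\kappa J_w'$. Then $\langle1\rangle_\pm=J$, $\;\langle\sigma\rangle_\pm=\mp R$ and $\langle\ell\rangle_\pm=0$. In particular,
$$\langle A-B\rangle_-=\frac{R+\eta J}{2\beta}.$$
Applying $w\langle G\ell\rangle_+=-\langle\vartheta G\rangle_+$ to $G=\ell^n$ and $G=\sigma\ell^n$ gives the following moments.

| $n$ | $\langle\ell^n\rangle_+$ | $\langle\sigma\ell^n\rangle_+$ |
|---|---|---|
| 0 | $J$ | $-R$ |
| 1 | $0$ | $-J/w$ |
| 2 | $-R/w$ | $\varepsilon J/w-2R/w^2$ |
| 3 | $-2J/w^2$ | $5R/w^2-6J/w^3$ |
| 4 | $3\varepsilon J/w^2-6R/w^3$ | not needed |

Expand $8\beta^2\big(\varphi y\ell-\frac3{2w^2}y(A-B)\big)=G_0+\eta G_1$. Omitting from $G_1$ the term linear in $\ell$, whose bracket vanishes, we have
$$G_0=\sigma\Big[\big(\varepsilon(1+2\kappa^2)+\eta^2(1+6\kappa^2)\big)\ell+6\kappa^2\ell^2-(1+\eta^2)\ell^3\Big]-\frac{3\sigma}{w^2}\Big[1+2\kappa^2+\eta^2-(1+\eta^2)\ell\Big],$$
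$$G_1=-(2+2\kappa^2)\ell^2-(2+6\kappa^2)\ell^3+2\ell^4-\frac3{w^2}\big[2-2\kappa^2+2\ell^2\big].$$
The table now gives
$$\langle G_0\rangle_+=-\big(\varepsilon^2+\eta^2(1+6\kappa^2)\big)\frac Jw-(2+6\kappa^2+2\eta^2)\frac R{w^2}+3(1+\eta^2)\frac J{w^3},$$
$$\langle G_1\rangle_+=(2+2\kappa^2)\frac Rw+(4-6\kappa^2)\frac J{w^2}-\frac{6R}{w^3}.$$
Since $\eta$ is odd under $t\mapsto1-t$, we get $16\beta^3F_w\simeq R\langle G_0\rangle_++\eta^2J\langle G_1\rangle_+$. That is,
$$16\beta^3F_w\simeq\Big(\frac{12\beta}{w^3}-\frac{4\beta(1-s)\varepsilon}w\Big)RJ-(4+6\kappa^2-8\beta)\frac{R^2}{w^2}+(1-4\beta)(4-6\kappa^2)\frac{J^2}{w^2}.$$

Let $\theta=\kappa\,d/d\kappa$. Bessel's equation reads $\theta^2J=w^2\varepsilon J$. It follows that
$$RJ=\frac{\theta Y}{2w},\qquad R^2=\frac{\theta^2Y}{2w^2}-\varepsilon Y.$$
Substituting (4.4) and using (4.5), we find
$$16F_w\simeq\sum_m\binom{2m}ms^m\beta^{m-3}\big[a_m\Gamma_m+b_m(\Gamma_m-\Gamma_{m-1})\big],$$
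where
$$a_m=8-(24+4m)\beta+s\big[(4m-16)\beta+(56+16m)\beta^2\big]-s^2(24+16m)\beta^2,$$
$$b_m=-8+\Big(16+\frac{12}m-12s\Big)\beta.$$

The coefficient of $\Gamma_m$ is therefore
$$\binom{2m}ms^m\beta^{m-2}\Big[\frac{a_m+b_m}\beta-\frac{2(2m+1)}{m+1}\,s\,b_{m+1}\Big].$$
The bracket is a polynomial of degree one in $\beta$. By (4.6), the coefficient integrates to $16(2m-1)K_m$, where
$$K_m=s^m\left[-\frac{m+3}{m^2}+\Big(\frac{m+3}{m(m+1)}+\frac{m+2}{(m+1)^2}\Big)s-\frac{s^2}{m+1}\right].$$
Equation (4.7) then gives $\mathcal N_\Theta=2\sum_{m\ge2}I_mK_m/m$.

Since $Q\partial_Q=\frac s{1-s}\partial_s$, we have
$$Q\partial_QK_m=-\frac{m+3}ms^m+\frac{m+2}{m+1}s^{m+1}.$$
Differentiating once more gives
$$(Q\partial_Q)^2\mathcal N_\Theta=-2\sum_{m\ge2}\frac{I_m}m\,s^m\Big(m+2+\frac1{1-s}\Big).\tag{4.9}$$

*Proof of Proposition 4.1.* By Theorem 1.1, $\sum_Tm(T)=d!\,r!\,d^{d-3}$. The two means are therefore the coefficients of $Q^d$ in (4.8) and (4.9), divided by $d^{d-1}/d!$. Lagrange inversion gives
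$$[Q^d]\,s^m=m\,\pi_{d,m}\frac{d^{d-1}}{d!},\qquad[Q^d]\,\frac{s^m}{1-s}=d\,\pi_{d,m}\frac{d^{d-1}}{d!}.$$
The means are thus $A_d$ and $B_d$. ∎

## 5 Comparing with the KPZ predictions

Let $f$ be Zvonkine's random cover of degree $d$. Given $f$, choose three independent points of the source according to the pulled-back area. Apply Möbius transformations to the source and the target so that these points, and also their images, become $0,1,\infty$. Call the resulting function $\tilde f$.

**Theorem 5.1.** *For every $d\ge2$,*
$$\mathbb E\log|\tilde f'(0)|=\frac{A_d}2,\qquad\mathbb E\log\frac{\det\Delta_f}{\mathrm{Area}}=\frac{B_d}6+\frac{d+1}4+(2d-6)\zeta_R'(-1)-\log4\pi.$$
*As $d\to\infty$, we have*
$$\mathbb E\log|\tilde f'(0)|=\frac32\log d+O(1),\qquad\mathbb E\log\frac{\det\Delta_f}{\mathrm{Area}}=Cd-\frac35\log d+O(1),$$
*where $C=\frac14+2\zeta_R'(-1)-\frac13\sum_{m\ge2}I_m/m$.*

*Proof.* The quantities $D_f$ and $\mathcal T$ are absolute values of non-zero algebraic functions of the chosen points of the target. Their logarithms are therefore integrable.

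For independent uniform points, $\mathbb E\log[z,z']=-\frac12$. So each term of the sum in (3.2) has mean zero. Hence $\mathbb E\log D_f(P,P')=A_d$ for any two of the three chosen points. The first formula follows from
$$|\tilde f'(0)|^2=\frac{D_{\tilde f}(0,1)\,D_{\tilde f}(0,\infty)}{D_{\tilde f}(1,\infty)}.$$
The second follows by taking the expectation of (3.3).

For the asymptotics, use $\log(\sin t/t)=-t^2/6-t^4/180+O(t^6)$. Laplace's method gives
$$I_m=\frac3{2m}-\frac3{10m^2}+O(m^{-3}).$$
The bounds $1-m^2/2d\le\pi_{d,m}\le e^{-m(m-1)/2d}$ give
$$\sum_{m=2}^d\frac{\pi_{d,m}}m=\frac12\log d+O(1).$$
Therefore $A_d=3\log d+O(1)$.

For $B_d$, introduce the tails
$$H_m=\sum_{j>m}\frac{I_j}j=\frac3{2m}-\frac9{10m^2}+O(m^{-3}).$$
We have $\pi_{d,m}-\pi_{d,m+1}=\frac md\pi_{d,m}$. Summation by parts then gives
$$-\frac{B_d}2=(d-1)H_1+\sum_{m=2}^d\pi_{d,m}\big[(m+2)I_m-mH_m\big].$$
The bracket equals $\frac{18}{5m}+O(m^{-2})$. Hence
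$$B_d=-2H_1d-\frac{18}5\log d+O(1),$$
which completes the proof. ∎

The first estimate is Conjecture 1.2(a) for the geometric mean of $|\tilde f'(0)|$.

The derivative at $\mathbf c=0$ of the left side of Conjecture 1.2(b) is $-\frac12\mathbb E\log(\det\Delta_f/\mathrm{Area})$. By the second estimate, its coefficient of $\log d$ is $3/10$. The KPZ formula predicts
$$\gamma'(0)=\frac1{12}\Big(1+\frac{13}5\Big)=\frac3{10}.$$
The two values agree, although the proof makes no use of Liouville theory.

**Remark 5.2.** The first exponent does not need random branch points. Take the $z_j$ to be the $(2d-2)$th roots of unity, with $a=0$ and $b=\infty$. Then (3.2) gives
$$\operatorname{Avg}\log D_f=A_d-\frac{2d-2}{d(2d-3)}\log(2d-2)=3\log d+O(1).$$

## 6 Verification in low degree

We check the constants against explicit covers, without using trees.

**Degree 2.** Take $f=\zeta+R/\zeta$. Then $\mathcal T=|R|^{3/2}=2^{-6}|z_1-z_2|^3$. This agrees with (3.4), since $B_2=-5\log2$.

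**Degree 3.** Consider the family
$$f=\frac{\zeta(\zeta^2+k)}{\zeta^2-1}.$$
Its critical values $\pm z,\pm z'$ satisfy
$$z^2z'^2=-k^3,\qquad4(z^2+z'^2)=27+18k-k^2.$$
Up to scaling the target, the four covers with given generic branch points of this shape correspond to the roots of
$$(k^2-18k-27)^2+\Lambda k^3=0,\qquad\Lambda=\frac{16(z^2+z'^2)^2}{z^2z'^2}.$$
Evaluating this quartic at $0$, $-1$ and $-9$ shows that, over its roots,
$$\prod|k|=3^6,\qquad\prod|k+9|=3^6\prod|k+1|.$$

Let $W=\prod_{j<l}|z_j-z_l|$. Direct calculation gives
$$W=\tfrac14|k|^{3/2}|k+1||k+9|^3,\qquad\mathcal T=2^{-6}|k|^{1/2}|k+1|^3|k+9|,\qquad\prod_{P,P'}D_f(P,P')=\frac{2^{12}|k|^9}{|k+1|^8}.$$
The last product is over the nine pairs consisting of a zero and a pole.

The scale-invariant combinations appearing in (3.4) and (3.2) are
$$\frac{\mathcal T}W=\frac{|k+1|^2}{16|k||k+9|^2},\qquad\frac{W^2}{|zz'|^6}\prod_{P,P'}D_f=\frac{2^8|k|^3|k+9|^6}{|k+1|^6}.$$
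Their geometric means over the four roots are $2^{-4}3^{-9/2}$ and $2^83^{27/2}$. These equal $e^{B_3}/4$ and $e^{9A_3}$, as required.

## Appendix A. Data

By (4.7), the constants $A_d$ and $B_d$ are rational combinations of the logarithms of the primes up to $d$. The first values are as follows.

| $d$ | $I_d$ | $A_d$ | $B_d$ |
|---|---|---|---|
| 2 | $\log2$ | $2\log2$ | $-5\log2$ |
| 3 | $-2\log2+\frac{27}{16}\log3$ | $\frac89\log2+\frac32\log3$ | $-2\log2-\frac92\log3$ |
| 4 | $\frac{104}{15}\log2-\frac{81}{20}\log3$ | $\frac{13}5\log2+\frac{81}{80}\log3$ | $-\frac{43}5\log2-\frac{27}{10}\log3$ |
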